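\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Setting}[Theorem]{Setting}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spl}{{\rm Spl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\KS}{K^{\mfS}}
\newcommand{\Talm}{T_{{\rm almost},\mfS,e}}
\newcommand{\Tbox}{T^{\Box}_{\mfS,e}}

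\begin{document}

\title[Totally $\mfS$-adic numbers for infinite $\mfS$]{Decidable fields of totally $\mfS$-adic numbers\\ for infinite sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite sets $\mfS$ of primes of a number field $K$ for which the field $\KS$ of totally $\mfS$-adic numbers is decidable, and so is the theory of almost all of its subfields $\KS(\bs)$. Fehm proved this for finite $\mfS$ and left the infinite case open. We determine exactly how dense such a set can be, and we obtain a decidable Galois extension of $\Q$ with the Northcott property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K$ be a number field. A {\bf prime} of $K$ is a finite or a real place; complex places split in every extension and can be ignored. A set $\mfS$ of primes gives rise to the field $\KS$, the compositum of all finite Galois extensions of $K$ that are totally split at each prime in $\mfS$. Given $e\geq0$ and $\bs\in\Gal(K)^e$, write $\KS(\bs)$ for the subfield fixed by the entries of $\bs$. Let $\Talm$ be the set of sentences in the language $\mcL_{\rm ring}(K)$ of rings with constants from $K$ that hold in $\KS(\bs)$ for all $\bs$ outside a set of Haar measure zero. For $e=0$ this is the theory of $\KS$ itself.

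Building on Geyer--Jarden \cite{GJ} and Haran--Jarden--Pop \cite{HJP}, Fehm \cite[Theorem 1.1]{Fehm} proved that $\Talm$ is decidable when $\mfS$ is finite. This unified earlier theorems of Jarden--Kiehne \cite{JK}, Fried--Haran--V\"olklein \cite{FHV} and Ershov \cite{Er96}. In his closing remarks Fehm notes that he knows no infinite set of primes of $\Q$ for which the theorem holds, and that it can fail for sets of density zero.

We show that such sets exist over every number field, and we find the precise limit on their size. Let $\pi_\mfS(x)$ be the number of finite primes in $\mfS$ of norm at most $x$, and let $\pi_K(x)$ be the number of all finite primes of $K$ of norm at most $x$. A function $\varepsilon\colon\mathbb{N}\to\mathbb{R}_{\geq0}$ {\bf tends to zero effectively} if there is a recursive function $\nu$ with $\varepsilon(x)\leq 1/k$ for all $k\geq1$ and $x\geq\nu(k)$.

\begin{Theorem}\label{main}
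For a number field $K$ and a function $\varepsilon\colon\mathbb{N}\to\mathbb{R}_{\geq0}$, the following are equivalent:
\begin{enumerate}
\item $\varepsilon$ tends to zero effectively.
\item There is a set of primes $\mfS$ with $\pi_\mfS(x)\geq\varepsilon(x)\pi_K(x)$ for all large $x$ such that $\Talm$ is decidable for some $e$.
\item Every finite set of primes is contained in an infinite recursive set of primes $\mfS$ with $\pi_\mfS(x)\geq\varepsilon(x)\pi_K(x)$ for all large $x$ such that $\Talm$ is decidable for every $e$.
\end{enumerate}
In {\rm (3)} one can moreover arrange that, for each sentence $\theta$, the measure of the set of $\bs\in\Gal(K)^e$ with $\KS(\bs)\models\theta$ is a rational number that can be computed from $e$ and $\theta$.
\end{Theorem}

So decidability forces $\mfS$ to have density zero, but the density may decay more slowly than any prescribed recursive rate. Vidaux and Videla \cite{VV} showed that rings of totally real integers with the Northcott property (only finitely many elements below any given height) are undecidable. Fields behave differently:

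\begin{Corollary}\label{northcott}
There is a totally real Galois extension of $\Q$ that has the Northcott property and a decidable theory.
\end{Corollary}

The proof has two halves. The first isolates an arithmetic property of $\mfS$, which we call richness, and axiomatizes the fields $\KS(\bs)$ for rich $\mfS$ in a language that also speaks about all their completions (Theorems \ref{axiomatization} and \ref{decidability}). Finite sets are not rich, and we neither use nor reprove the theorem of \cite{Fehm}. The second half constructs rich sets of the required density (Theorem \ref{construction}).

Several ideas are borrowed. The field crossing argument and the reduction to test sentences follow \cite{JK} and \cite[Ch.~20]{FJ}, as in \cite{Fehm}. The closest earlier model theory is Ershov's work on near Boolean families of valuations and on his ``amazing'' subfields of the adeles \cite{Er00,Er02}. It gives decidability results for fields with infinitely many $p$-adic valuations under a maximality condition, and for $e=0$ our axioms are of the same kind. Lemma \ref{adapted} is a form of the compactness argument of Moret-Bailly \cite{MB}. Sets of split primes were built step by step, for other purposes, in \cite{Fehm18} and \cite{CF}. The density bound for \emph{all} large $x$ rests on the averaged Chebotarev theorem of Lemke Oliver and Smith \cite{LOS}, which is quoted in Appendix \ref{app}.

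\section{Preliminaries on local fields}

\noindent
Our terminology is that of \cite{FJ}. In Sections 2--5 all fields contain $K$. For algorithmic purposes, number fields are subfields of a fixed recursive presentation of the algebraic closure $\tilde K$. We write $|\mfp|$ for the norm of a finite prime and put $|\mfp|=1$ for real $\mfp$. The set of primes of $K$ that split totally in $N$ is $\Spl(N)$.

A {\bf test sentence} is a Boolean combination of sentences $(\exists z)(f(z)=0)$ with $f\in K[Z]$. Two fields $F,F'$ satisfy the same test sentences if and only if $F\cap\tilde K\cong_KF'\cap\tilde K$ \cite[20.6.3]{FJ}.

\begin{Definition}
Let $\mcL=\mcL_{\rm ring}(K)\cup\{O\}$, where $O$ is a unary predicate. In the completion $K_\mfp$ we interpret $O$ as the valuation ring if $\mfp$ is finite, and as the open interval $(-1,1)$ if $\mfp$ is real. For a set of primes $P$, let $T_P$ be the set of $\mcL$-sentences true in all $K_\mfp$, $\mfp\in P$.

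An $\mcL$-structure is {\bf asymptotic} if it is a henselian valued field with $K\subseteq O$, pseudo-finite residue field, and a $\mathbb{Z}$-group as value group.
\end{Definition}

Every model of $T_P$ is real closed or henselian, and the sets $a+bO$, $b\neq0$, are a basis of a non-discrete field topology on it. A model of $T_P$ with $K\subseteq O$ is asymptotic \cite{Ax}.

\begin{Definition}
A {\bf curve} $C$ over a field $F$ is given by $f,h,h_1,\dots,h_r\in F[T,Y]$ such that $f$ is absolutely irreducible and $C=\{f=0,\ h\neq0\}\subseteq\mathbb{A}^2$ is nonempty and smooth. If $M\supseteq F$ is an $\mcL$-structure, a point $c\in C(M)$ is {\bf integral} if $h_j(c)/h(c)\in O$ for all $j$.
\end{Definition}

\begin{Lemma}\label{open}
Let $M\models T_P$, let $C$ be a curve over a subfield $A$ of $M$, and let $c\in C(M)$ be non-algebraic over $A$. Then every $\mcL(A)$-formula satisfied by $c$ holds on a neighbourhood of $c$ in $C(M)$.
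\end{Lemma}

\begin{proof}
We use Tarski's quantifier elimination in the real case, and the elimination of field quantifiers for henselian fields of characteristic zero \cite[\S4]{Fl} otherwise. The truth of the formula at a point then depends only on the signs, respectively the leading terms ${\rm rv}_n$, of the values of finitely many polynomials over $A$. Each of them vanishes identically on $C$ or is nonzero at $c$. Signs and leading terms are locally constant on $M^\times$.
\end{proof}

\begin{Lemma}\label{AKE}
Let $M_1,M_2$ be asymptotic, with a common subfield $A$ that is contained in $O$ in both. Then $\Gal(M_1\cap\tilde A)$ is procyclic. If $M_1\cap\tilde A\cong_AM_2\cap\tilde A$, then $M_1\equiv_AM_2$.
\end{Lemma}

\begin{proof}
The field $M_i\cap\tilde A$ is trivially valued, and by Hensel's lemma it is algebraically closed in the residue field. This gives the first claim. For the second, the residue fields are elementarily equivalent over $A$ by \cite{Ax}, \cite[\S20.10]{FJ}. Extend $A$ to lifts of the residue fields and apply the Ax--Kochen--Ershov theorem for fields with a lift \cite[\S5]{vdD}.
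\end{proof}

\begin{Lemma}[Ax]\label{Ax}
The relation $K_\mfp\models\theta$ is decidable uniformly in $\mfp$ and the $\mcL$-sentence $\theta$. From $\theta$ one can compute a finite Galois extension $N/K$, a union $\mcC$ of conjugacy classes of $\Gal(N/K)$, and $b\geq1$ with the following property: each $\mfp$ with $|\mfp|>b$ is unramified in $N$, and $K_\mfp\models\theta$ if and only if its Frobenius class lies in $\mcC$.
\end{Lemma}

\begin{proof}
The axioms for real closed fields, respectively for $p$-adically closed fields of the appropriate type \cite{PR}, together with the diagram of $K$ in $K_\mfp$, are complete. This proves the first claim. By Lemma \ref{AKE} and compactness, the axioms for asymptotic structures prove that $\theta$ is equivalent to a test sentence, and such a proof can be found by search. By the Weil bound, each axiom used holds in $K_\mfp$ outside a computable finite set of primes. Take for $N$ the splitting field of the polynomials in the test sentence.
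\end{proof}

\begin{Definition}
A set of primes $P$ is {\bf full} if, for each finite Galois extension $N/K$, every element of $\Gal(N/N\cap K^P)$ is a Frobenius element of infinitely many primes in $P$. It is {\bf effective} if it is recursive and $N\cap K^P$ can be computed from $N$.
\end{Definition}

By Chebotarev's theorem, a cofinite subset $P$ of $\Spl(N)$, with $N/K$ finite Galois, satisfies $K^P=N$ and is full and effective.

\begin{Lemma}\label{localdec}
If $P$ is full and effective, then $T_P$ is decidable, uniformly in the algorithms for $P$.
\end{Lemma}

\begin{proof}
With $N,\mcC,b$ as in Lemma \ref{Ax}, we have $\theta\in T_P$ if and only if $\Gal(N/N\cap K^P)\subseteq\mcC$ and $K_\mfp\models\theta$ for the finitely many $\mfp\in P$ with $|\mfp|\leq b$.
\end{proof}

\section{Localized fields}

\noindent
We enrich a field by recording how it sits in the models of the local theory.

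\begin{Setting}
In Sections 3--5 we fix an infinite set of primes $\mfS$ and an integer $e\geq0$. A {\bf local model} is a model of $T_\mfS$.
\end{Setting}

\begin{Definition}
For a field $F$, let $\mcX(F)$ be the profinite space of complete $\mcL(F)$-theories of local models that contain $F$. For $\xi\in\mcX(F)$, let $M_\xi$ be a model of $\xi$ and put $\Gamma_\xi=\Gal(M_\xi\cap\tilde F)\leq\Gal(F)$. This group is determined by $\xi$ up to conjugation.

A {\bf localized field} is a pair $\mathbf F=(F,X)$ with $X\subseteq\mcX(F)$ closed and nonempty. We denote by $F^+$ the fixed field of the closed normal subgroup generated by the $\Gamma_\xi$, $\xi\in X$. Thus $F^+$ is the maximal Galois extension of $F$ that embeds over $F$ into every $M_\xi$, $\xi\in X$.
\end{Definition}

A subfield $L\subseteq F$ is localized by the set $X|_L$ of restrictions $\xi|_L$, $\xi\in X$. The restriction map $\Gal(F)\to\Gal(L)$ sends $\Gamma_\xi$ onto a conjugate of $\Gamma_{\xi|_L}$.

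\begin{Lemma}\label{plus}
If $L$ is algebraically closed in $F$, then $L^+=F^+\cap\tilde L$, and the restriction maps $\Gal(F^+)\to\Gal(L^+)$ and $\Gal(F^+/F)\to\Gal(L^+/L)$ are surjective.
\end{Lemma}

\begin{proof}
The map $\Gal(F)\to\Gal(L)$ is surjective. So it sends the closed normal subgroup generated by the $\Gamma_\xi$ onto the one generated by the $\Gamma_{\xi|_L}$.
\end{proof}

\begin{Definition}
The language $\mcL^\Box$ consists of $\mcL_{\rm ring}(K)$ and an $n$-ary relation symbol $\Box\varphi$ for each $\mcL$-formula $\varphi(v_1,\dots,v_n)$. In a localized field, $\Box\varphi(\mathbf a)$ holds if $\varphi(\mathbf a)\in\xi$ for all $\xi\in X$. We write $\Diamond\varphi$ for $\neg\Box\neg\varphi$.
\end{Definition}

Since $X$ is closed, it is determined by these relations.

\begin{Definition}
We consider the following conditions on a localized field $(F,X)$.
\begin{enumerate}
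\item[(A1)] $\Gal(F^+/F)$ is the free profinite group $\hat F_e$.
\item[(A2)] Let $N/F$ be finite Galois, $\tau\in\Gal(N/N\cap F^+)$, and $A\subseteq F$ finite. Then there is $\xi\in X$ such that $A\subseteq O$ in $M_\xi$ and the image of $\Gamma_\xi$ in $\Gal(N/F)$ is conjugate to $\langle\tau\rangle$.
\item[(A3)] Let $C$ be a curve over $F$, and let $\psi_0,\dots,\psi_k$ be $\mcL(F)$-formulas in two variables. Suppose that
\begin{enumerate}
\item[(i)] for every $\xi\in X$, the subset of $C(M_\xi)$ defined by $\psi_0$ contains all integral points and has nonempty interior;
\item[(ii)] for each $i\geq1$ there is $\xi\in X$ such that the subset of $C(M_\xi)$ defined by $\psi_0\wedge\psi_i$ has nonempty interior.
\end{enumerate}
Then there is $c\in C(F)$ with $\Box\psi_0(c)$ and $\Diamond\psi_i(c)$ for $i=1,\dots,k$.
\item[(A4)] The field $L=F\cap\tilde K$ satisfies $L\subseteq\KS$ and $X|_L=\mcX(L)$.
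\end{enumerate}
\end{Definition}

\begin{Lemma}\label{elementary}
The localized fields that satisfy {\rm (A1)--(A4)} are the models of an $\mcL^\Box$-theory $\Tbox$. If $T_\mfS$ is decidable, then $\Tbox$ is recursively enumerable, uniformly in $e$.
\end{Lemma}

\begin{proof}
Take the field axioms, the diagram of $K$, and the universal closures of the following formulas:
\begin{itemize}
\item $\neg\Box(0=1)$;
\item $\psi\to\Box\psi$ for each quantifier-free ring formula $\psi$;
\item $\Box\varphi_1(\mathbf v_1)\wedge\dots\wedge\Box\varphi_k(\mathbf v_k)\to\Box\varphi_0(\mathbf v_0)$, for $k\geq0$ and tuples of variables $\mathbf v_i$, whenever $T_\mfS$ proves this implication with the boxes removed.
\end{itemize}
In a model $F$, the sentences $\varphi(\mathbf a)$ with $\Box\varphi(\mathbf a)$ form a consistent, deductively closed set that contains $T_\mfS$ and the diagram of $F$. So the models are exactly the localized fields.

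Galois extensions $N/F$ with a given finite group $G$ are coded by a definable set of tuples, listing structure constants and the matrices of the action. For $G_0\leq G$, a ring formula in the code expresses in $M_\xi$ that $N^{G_0}$ embeds into $M_\xi$ over $F$, that is, that the image of $\Gamma_\xi$ is conjugate to a subgroup of $G_0$. This turns (A2) into an axiom scheme. The same goes for (A1), which by \cite[16.10.7]{FJ} says that a finite group occurs as a quotient of $\Gal(F^+/F)$ exactly if it is generated by $e$ elements.

For polynomials of bounded degree, being a curve is a computable quantifier-free condition on the coefficients, by quantifier elimination in algebraically closed fields. Hence (A3) is an axiom scheme.

For (A4), let $f\in K[Z]$ be irreducible. If $T_\mfS$ does not say that $f$ splits, add the axiom that $f$ has no root. For each $\varphi(z)$ such that $(\exists z)(f(z)=0\wedge\varphi(z))$ is consistent with $T_\mfS$, add $(\forall z)(f(z)=0\to\Diamond\varphi(z))$. By the primitive element theorem, the latter axioms say that the closed set $X|_L$ is dense in $\mcX(L)$.
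\end{proof}

\begin{Lemma}\label{infinity}
Let $(F,X)$ satisfy {\rm (A2)}, and let $L$ be algebraically closed in $F$.
\begin{enumerate}
\item For each $\tau\in\Gal(L^+)$ there is $\xi\in X|_L$ such that $L\subseteq O$ in $M_\xi$ and $\Gamma_\xi$ is conjugate to $\langle\tau\rangle$.
\item If $\eta\in\mcX(L)$, $L\subseteq O$ in $M_\eta$, and $L^+$ embeds into $M_\eta$ over $L$, then $\eta\in X|_L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Lift $\tau$ to $\tilde\tau\in\Gal(F^+)$ by Lemma \ref{plus}. For each pair $(N,A)$, the $\xi\in X$ as in (A2) for $\tilde\tau|_N$ form a nonempty closed set, which shrinks as $N$ and $A$ grow. A point of the intersection has $F\subseteq O$ and $\Gamma_\xi$ conjugate to $\langle\tilde\tau\rangle$. Restrict it to $L$.

(2) By Lemma \ref{AKE}, $\Gamma_\eta=\langle\tau\rangle$ for some $\tau$, and $\tau\in\Gal(L^+)$ by assumption. For $\xi$ as in (1) we get $M_\xi\cap\tilde L\cong_LM_\eta\cap\tilde L$. So $\eta=\xi$, again by Lemma \ref{AKE}.
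\end{proof}

\section{Model theory of localized fields}

\noindent
This section shows that a model of $\Tbox$ is determined up to elementary equivalence by its algebraic part.

\begin{Lemma}\label{embedding}
Let $(F,X)$ and $(F',X')$ be models of $\Tbox$, the second one $\aleph_1$-saturated. Let $L$ be a countable common subfield that is algebraically closed in both and satisfies $X|_L=X'|_L$. Let $t\in F\smallsetminus L$, and let $E$ be the algebraic closure of $L(t)$ in $F$. Then there is an $L$-embedding $j\colon E\to F'$ that carries $X|_E$ to $X'|_{j(E)}$ and whose image is algebraically closed in $F'$.
\end{Lemma}

\begin{proof}
\emph{Part A: Field crossing.}
Place $\tilde E$ and $\tilde F'$ in a common field so that they are algebraically independent over $\tilde L$. Let $G=\Gal(F'^+/F')\cong\hat F_e$. By Lemma \ref{plus} and (A1), the group $\Gal(E^+/E)$ is generated by $e$ elements, and both it and $G$ map onto $\Gal(L^+/L)$. Gasch\"utz' lemma \cite[17.7.2]{FJ} gives an epimorphism $\gamma\colon G\to\Gal(E^+/E)$ that commutes with restriction to $L^+$.

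By Lemma \ref{plus}, $E^+/L^+$ is regular. So $E^+$ and $F'^+$ are linearly disjoint over $L^+$, and $Q=E^+F'^+$ is regular over $F'^+$. Let $\rho\in G$ act on $Q$ as $\gamma(\rho)$ on $E^+$ and as $\rho$ on $F'^+$, and let $D$ be the fixed field of this action. Then $EF'\subseteq D$ and $Q=D\otimes_{F'}F'^+$. In particular, $D/F'$ is regular of transcendence degree one.

\smallskip
\emph{Part B: Local models containing $D$.} We prove two claims.

(B1) \emph{If $\xi\in X|_E$ and $\xi'\in X'$ agree on $L$, then some local model $M\supseteq D$ satisfies both $\xi$ and $\xi'$.}

Let $M$ be a sufficiently saturated model of $\xi'$. By Lemma \ref{open}, applied to the affine line, every $\mcL(L)$-formula satisfied by $t$ in $M_\xi$ has infinitely many solutions. As $M_\xi\equiv_LM$, the type of $t$ over $L$ is therefore realized in $M$ by an element $t'$ transcendental over $F'$. Extend $t\mapsto t'$ to a partial elementary map $E\to M$ over $L$. Its image is regular over $L$ and algebraically independent from $F'$ over $L$, hence linearly disjoint from $F'$. So we get an embedding $EF'\to M$. The field $Q$ is a splitting field over $EF'$ of polynomials over $E$ or $F'$ that split in $M$. Thus the embedding extends to $Q\supseteq D$.

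(B2) \emph{If $M\supseteq D$ is a local model with $D\subseteq O$ whose theory over $F'$ lies in $X'$, then its theory over $E$ lies in $X|_E$.}

Indeed, $M$ contains a copy of $F'^+$, so $Q=DF'^+$ embeds into $M$ over $D$. Hence $E^+$ embeds into $M$ over $E$, and Lemma \ref{infinity}(2) applies.

\smallskip
\emph{Part C: Construction of $j$.} We look for a map $j\colon E\to F'$ such that
\begin{enumerate}
\item $j$ is a ring homomorphism that is the identity on $L$;
\item every statement $\Box\varphi(\mathbf a)$ or $\Diamond\varphi(\mathbf a)$, with $\mathbf a$ in $E$, that holds in $F$ also holds for $j(\mathbf a)$ in $F'$;
\item $j(p)$ is irreducible over $F'$ for each monic irreducible $p\in E[Z]$ with a root in $E^+$.
\end{enumerate}
These are countably many first-order conditions on the values of $j$. By saturation it suffices to satisfy finitely many of them. Let $\mathbf a$ list the elements of $E$ that they involve. We may assume that the conditions of type (2) are $\Box\varphi_0(\mathbf a),\Diamond\varphi_1(\mathbf a),\dots,\Diamond\varphi_k(\mathbf a)$.

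Let $\Theta$ be the intersection of all $\xi'\in X'$. By (B2), the sentence $\varphi_0(\mathbf a)$ follows from $\Theta$, the addition and multiplication tables of $D$, and the sentences $O(d)$, $d\in D$. By compactness, only the constants from $F'$ and from a finite set $D_1\subseteq D$ are needed. Enlarge $D_1$ so that it contains $t$ and $\mathbf a$. For each of the finitely many $p$ in (3), choose a root $\alpha\in E^+$ and write $\alpha=\sum_\nu d_\nu\beta_\nu$ with $d_\nu\in D$ and $\beta_\nu\in F'^+$. Add the $d_\nu$ and the inverse of the discriminant of $p$ to $D_1$.

Write $F'(D_1)=F'(t,y)$, and let $f(t,y)=0$ be the irreducible relation, which is absolutely irreducible by regularity. Write the elements of $D_1$ as $h_i(t,y)/h(t,y)$, with a common denominator $h$ divisible by $\partial f/\partial Y$. This defines a curve $C$ over $F'$ with $D_1\subseteq F'[C]\subseteq D$. Let $\psi_i(c)$ be the $\mcL(F')$-formula $\varphi_i(\mathbf a(c))$, where $\mathbf a$ is read as a tuple of functions on $C$.

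We check the hypotheses of (A3). Let $\xi'\in X'$, and let $c\in C(M_{\xi'})$ be integral. Interpreting each $d\in D_1$ as $d(c)$ satisfies the finitely many sentences used above, so $\psi_0(c)$ holds. Next, as $X|_L=X'|_L$, some $\xi\in X|_E$ agrees with $\xi'$ on $L$. In the model $M$ of (B1), the generic point $(t,y)$ of $C$ satisfies $\psi_0$. By Lemma \ref{open}, $\psi_0$ has nonempty interior in $C(M)$, and this statement belongs to $\xi'$. This proves (i). For (ii), start with $\xi\in X|_E$ containing $\varphi_i(\mathbf a)$, choose $\xi'\in X'$ that agrees with it on $L$, and argue in the same way.

So there is $c\in C(F')$ with $\Box\psi_0(c)$ and $\Diamond\psi_i(c)$ for $i\geq1$. Evaluation at $c$ satisfies the given conditions of types (1) and (2). It extends to a $G$-equivariant homomorphism $F'[C]\otimes_{F'}F'^+\to F'^+$. Since $\gamma$ is surjective, the roots of $p$ form the $G$-orbit of $\alpha$, which lies in this tensor product. Their images are distinct, because the discriminant is a unit of $F'[C]$, and they form one $G$-orbit. Hence the image of $p$ is irreducible over $F'$.

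\smallskip
\emph{Part D: The image is algebraically closed.}
Identify $E$ with $j(E)$. By (2), $X|_E=X'|_E$. Let $H$ be the image of $\Gal(F')$ in $\Gal(E)$. By (3), $\Gal(E)=\Gal(E^+)H$.

Let $\tau\in\Gal(E^+)$. By Lemma \ref{infinity}(1), applied to $E\subseteq F$, the group $\langle\tau\rangle$ is conjugate to $\Gamma_{\xi'|_E}$ for some $\xi'\in X'$. So some $\Gal(E)$-conjugate of $\tau$ lies in $H$, and hence so does some $\Gal(E^+)$-conjugate. Thus $H\cap\Gal(E^+)$ meets every conjugacy class of $\Gal(E^+)$. By Jordan's lemma, applied to finite quotients, $\Gal(E^+)\leq H$. Therefore $H=\Gal(E)$.
\end{proof}

\begin{Proposition}\label{test}
Models $\mathbf F,\mathbf F'$ of $\Tbox$ with $F\cap\tilde K\cong_KF'\cap\tilde K$ are elementarily equivalent in $\mcL^\Box$. Consequently, every $\mcL^\Box$-sentence is equivalent modulo $\Tbox$ to a test sentence.
\end{Proposition}

\begin{proof}
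We may assume that both models are $\aleph_1$-saturated. Consider the $K$-isomorphisms $L\to L'$ between countable relatively algebraically closed subfields that carry $X|_L$ to $X'|_{L'}$. They are partial $\mcL^\Box$-isomorphisms. There is at least one by (A4), and they have the back-and-forth property by Lemma \ref{embedding}. The second claim follows by compactness.
\end{proof}

\section{Subfields of $\KS$}

\noindent
We now give arithmetic conditions on $\mfS$ under which almost all $\KS(\bs)$ satisfy the axioms.

\begin{Definition}
An {\bf approximation problem} is a triple $\Pi=(K_1,C,\psi)$ consisting of a finite extension $K_1/K$, a curve $C$ over $K_1$, and an $\mcL(K_1)$-formula $\psi$ in two variables. For a prime $w$ of $K_1$, let $\Omega_w$ be the interior of the set of points in $C(K_{1,w})$ that are integral or satisfy $\psi$. It contains all integral points.

Let $P$ be a set of primes with $K_1\subseteq K^P$. The problem is {\bf locally solvable at $P$} if $\Omega_w\neq\emptyset$ for all $w$ above $P$. A {\bf $P$-solution} is a point $c\in C(K^P)$ such that $\iota(c)\in\Omega_w$ for each $\mfp\in P$ and each $K$-embedding $\iota\colon K^P\to K_\mfp$, where $w$ is the prime of $K_1$ induced by $\iota$.
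\end{Definition}

\begin{Definition}
The set $\mfS$ is {\bf rich} if the following hold.
\begin{enumerate}
\item[(R1)] $\mfS$ is full.
\item[(R2)] For each $n\geq2$, $\KS$ contains an infinite linearly disjoint sequence of $\Sym(n)$-extensions of $K$.
\item[(R3)] Let $\Pi=(K_1,C,\psi)$, with $K_1\subseteq\KS$, be locally solvable at $\mfS$. Then for every $e$ and almost all $\bs\in\Gal(K_1)^e$, the problem $\Pi$ has an $\mfS$-solution with coordinates in $\KS(\bs)$.
\end{enumerate}
\end{Definition}

We localize a field $K\subseteq F\subseteq\KS$ by the closure of the set of theories given by the $K$-embeddings $\iota\colon F\to K_\mfp$, $\mfp\in\mfS$. So $\Box\varphi(\mathbf a)$ means that $K_\mfp\models\varphi(\iota\mathbf a)$ for all these $\mfp$ and $\iota$. Note that every $K$-embedding of a subfield of $\KS$ into $\tilde K_\mfp$ has its image in $K_\mfp$ and extends to $\KS$. It follows that $F^+=\KS$.

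\begin{Proposition}\label{standard}
If $\mfS$ is rich, then $F=\KS(\bs)$ is a model of $\Tbox$ for almost all $\bs\in\Gal(K)^e$.
\end{Proposition}

\begin{proof}
(A1): The group $\Gal(\KS/F)$ is generated by $e$ elements. By (R2) and the Borel--Cantelli lemma, almost every $\bs$ has the following property: for each $n\geq2$ and each $\mathbf g\in\Sym(n)^e$, it restricts to $\mathbf g$ in infinitely many of the extensions in (R2). Then every finite group with $e$ generators is a quotient of $\Gal(\KS/F)$. Taking $\mathbf g=1$ shows in addition that $F/K$ is infinite.

(A2): Lift $\tau$ to $\tilde\tau\in\Gal(\KS)$, and choose a finite Galois extension $N_0/K$ with $N\subseteq N_0F$ and $A\subseteq N_0$. By (R1) there are infinitely many $\mfp\in\mfS$ with an embedding $\tilde K\to\tilde K_\mfp$ whose decomposition group in $N_0$ is generated by $\tilde\tau|_{N_0}$. For large $|\mfp|$, the restriction of this embedding to $F$ gives the required $\xi$.

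(A3): There are only countably many approximation problems. By (R3) we may therefore assume that each problem with $K_1\subseteq F$ that is locally solvable at $\mfS$ has an $\mfS$-solution in $F$. Let $C,\psi_0,\dots,\psi_k$ be as in (A3), defined over a finite extension $K_0\subseteq F$ of $K$. Condition (ii) is open in $\xi$, so it is witnessed by embeddings $\iota_i\colon K_0\to K_{\mfp_i}$ with $\mfp_i\in\mfS$. Choose a number field $K_0\subseteq K_1\subseteq F$ with $[K_1:K_0]\geq k$. As the $\mfp_i$ split totally in $K_1$, we can extend the $\iota_i$ so that they induce distinct primes $w_1,\dots,w_k$ of $K_1$.

By strong approximation and the product formula there are $b_i\in K_1$ such that $w_i$ is the only prime of $K_1$ at which $b_i\notin O$. Add the polynomials $b_ih$ to the list $h_1,\dots,h_r$, so that there are no integral points at the $w_i$, and let
\[
\psi=\psi_0\wedge\bigwedge_{i=1}^k\big(\neg O(b_i)\to\psi_i\big).
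\]
At every prime above $\mfS$, the formula $\psi$ holds at all integral points and has nonempty interior. So $(K_1,C,\psi)$ is locally solvable at $\mfS$, and an $\mfS$-solution $c\in C(F)$ satisfies $\Box\psi(c)$. This gives $\Box\psi_0(c)$ and $\Diamond\psi_i(c)$.

(A4): Let $a\in F$ have minimal polynomial $f$ over $K$. If $(\exists z)(f(z)=0\wedge\varphi(z))$ is consistent with $T_\mfS$, then it holds in some $K_\mfp$, $\mfp\in\mfS$. The resulting embedding $K(a)\to K_\mfp$ extends to $F$, so $\Diamond\varphi(a)$ holds.
\end{proof}

\section{Approximation problems}

\noindent
We show how to solve one approximation problem while keeping a fixed proportion of the primes split at every scale.

\begin{Setting}
Let $\Pi=(K_1,C,\psi)$ be an approximation problem, and let $\bar C$ be the smooth projective model of $C$, of genus $g$.
\end{Setting}

Let $D$ be a divisor on $\bar C$ of degree $n\geq\max(2,2g+1)$. View $H^0(\bar C,\mathcal O(D))$ as an affine space $\mathbb{A}^m$ over $K_1$, and let $U_D$ be the open set of sections $s$ whose divisor ${\rm div}(s)$ is reduced and contained in $C$. Put
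\[
Y_D=\{(s,c_1,\dots,c_n)\in U_D\times C^n\colon{\rm div}(s)=c_1+\dots+c_n\}.
\]
Then $Y_D\to U_D$ is an \'etale Galois cover with group $\Sym(n)$. Since $D$ is very ample, and the monodromy group of the hyperplane sections of a curve is the full symmetric group \cite[Ch.~III \S1]{ACGH}, $Y_D$ is geometrically integral.

\begin{Definition}
A divisor class over $K_{1,w}$ is {\bf good at $w$} if it contains a sum of distinct points of $\Omega_w$. A divisor $D$ as above is {\bf adapted} to $\Pi$ if its class is good at every prime $w$ with $\Omega_w\neq\emptyset$.
\end{Definition}

\begin{Lemma}\label{adapted}
There is a divisor adapted to $\Pi$, and $\Omega_w\neq\emptyset$ for all but finitely many $w$.
\end{Lemma}

\begin{proof}
We first note that the sum of two good classes of degree at least $2g$ is good. Indeed, the second class is base point free. So a representing divisor can be moved slightly, keeping its points distinct and in $\Omega_w$, until it avoids a given representative of the first class.

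Take any $D_0$ of degree $n_0\geq\max(2,2g+1)$. By the Lang--Weil estimate and Hensel's lemma, for all but finitely many $w$ the variety $Y_{D_0}$ has a $K_{1,w}$-point at which all the regular functions $(h_j/h)(c_i)$ are integral. At these $w$ we have $\Omega_w\neq\emptyset$, and all positive multiples of $D_0$ are good.

Let $w$ be one of the remaining primes, with $\Omega_w\neq\emptyset$, and let $J$ be the Jacobian of $\bar C$. Let $W\subseteq J(K_{1,w})$ be the set of classes $c_1+\dots+c_{n_0}-D_0$ with distinct $c_i\in\Omega_w$. It is nonempty. It is open, because $\bar C^{n_0}\to J$ is smooth at tuples of distinct points. Pick $a\in W$. As $J(K_{1,w})$ is compact, there is $k\geq2$ with $ka$ so close to $0$ that $a-ka\in W$. Then $0=(k-1)a+(a-ka)$ is a sum of $k$ elements of $W$, so $kD_0$ is good at $w$. A common multiple of these finitely many $k$ gives an adapted divisor.
\end{proof}

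\begin{Proposition}\label{step}
Let $D$ be adapted to $\Pi$, of degree $n$. Let $N/K$ be finite Galois with $K_1\subseteq N$, and let $P$ be a cofinite subset of $\Spl(N)$ at which $\Pi$ is locally solvable. Then there is $\kappa>0$ with the following property. For every sufficiently large $x$ there are a $\Sym(n)$-extension $M/K_1$, linearly disjoint from $N$ over $K_1$, and a cofinite subset $P'$ of $\Spl(N')$, where $N'$ is the Galois closure of $NM/K$, such that
\begin{enumerate}
\item $P'\subseteq P$, and $P'$ contains every $\mfp\in P$ with $|\mfp|\leq x$;
\item $\pi_{P'}(y)\geq\kappa\,\pi_K(y)$ for all $y\geq x$;
\item $\Pi$ has a $P'$-solution in $M$ of degree at most $n$ over $K_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We will take for $M$ the splitting field of the divisor of a random section.

\smallskip
\emph{Part A: Reduction modulo primes.}
Choose a nonzero polynomial $\Delta$ over $\mathcal O_{K_1}$ with $U:=\{\Delta\neq0\}\subseteq U_D$, and let $Y$ be the part of $Y_D$ above $U$. Let $\rho_1,\dots,\rho_l\colon K_1\to N$ be the $K$-embeddings. The cover $\prod_jY^{\rho_j}\to\prod_jU^{\rho_j}$ is geometrically integral and Galois with group $G=\Sym(n)^l$. Put $d=[N:K]$ and $\kappa=1/(20d|G|)$.

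For $s\in U(K_1)$, let $M_s$ be the splitting field of ${\rm div}(s)$ over $K_1$, and let $N_s$ be the Galois closure of $NM_s/K$. Then $N_s$ is the splitting field over $N$ of the fibre above $\mathbf s=(\rho_js)_j$. So $\Gal(N_s/N)$ is a subgroup $G_s$ of $G$, defined up to conjugation.

For a suitable integer $q\geq1$, our cover extends to an \'etale $G$-cover of $\mathcal U=\{\prod_j\Delta^{\rho_j}\neq0\}\subseteq\mathbb{A}^{ml}$ over $\mathcal O_N[1/q]$. We choose $q$ so that the fibres of the covering scheme over $\mathcal O_N[1/q]$ are geometrically integral, and so that the conjugates of the functions $(h_j/h)(c_i)$ are regular on it. Let $x$ exceed the norms of the primes that divide $q$ or lie in $\Spl(N)\smallsetminus P$.

Let $\Lambda=\mathcal O_{K_1}^m$. For $\mfp\in P$ with $|\mfp|>x$, fix a prime $\mfP$ of $N$ above $\mfp$. As $\mfp$ splits totally in $N$, the map $s\mapsto\mathbf s\bmod\mfP$ identifies $\Lambda/\mfp\Lambda$ with $\mathbb{F}_\mfP^{ml}$. For a conjugacy class $\mcC$ of $G$, let $A_\mfp(\mcC)$ be the set of $s\in\Lambda$ whose reduction lies in $\mathcal U$ and has Frobenius class $\mcC$. It is a union of classes modulo $\mfp\Lambda$. By Proposition \ref{geomcheb} its density is at least $1/(2|G|)$, once $x$ is large.

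If $s\in A_\mfp(\mcC)$, then $\Delta(s)\neq0$, the prime $\mfP$ is unramified in $N_s$, and its Frobenius elements lie in $\mcC$. If $s\in A_\mfp(1)$, then $\mfp\in\Spl(N_s)$ and the points of ${\rm div}(s)$ are integral at all primes above $\mfp$. Put
\[
P_s=\{\mfp\in P\colon|\mfp|\leq x\ \text{ or }\ s\in A_\mfp(1)\}.
\]

Let $\mcP_k$ be the set of $\mfp\in P$ with $2^{k-1}x<|\mfp|\leq2^kx$. By Chebotarev's theorem and the prime ideal theorem, every sufficiently large $x$ satisfies
\begin{equation}\label{large}
\pi_P(x)\geq\frac{\pi_K(2x)}{5d},\qquad
|\mcP_k|\geq\frac{\pi_K(2^{k+1}x)}{5d}\ \ (k\geq1),\qquad
\sum_{k\geq1}\frac{16|G|}{|\mcP_k|}\leq\frac12.
\end{equation}
Fix such an $x$. From now on $H$ is a parameter that tends to infinity, and implied constants depend only on data chosen independently of $H$.

\smallskip
\emph{Part B: The random section.}
For $w$ above $P$, let $W_w\subseteq K_{1,w}^m$ be the set of sections whose divisor is a sum of distinct points of $\Omega_w$. It is open and stable under nonzero scalars, and it is nonempty because $D$ is adapted. So we can choose $s_0\in\Lambda$, an ideal $\mathfrak m$ of $\mathcal O_K$ supported on primes of norm at most $x$, and an open parallelepiped $B\subseteq\Lambda\otimes\mathbb{R}$ with the following property: for all $H$, the set
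\[
\mathcal B_H=(s_0+\mathfrak m\Lambda)\cap HB
\]
lies in $W_w$ for each $w$ above a prime $\mfp\in P$ with $|\mfp|\leq x$.

Let $s\in\mathcal B_H$ with $\Delta(s)\neq0$. Then $P_s\subseteq\Spl(N_s)$, and the $n$ points of ${\rm div}(s)$ are $P_s$-solutions. A prime in $\Spl(N_s)\smallsetminus P_s$ lies in $\Spl(N)\smallsetminus P$ or divides ${\rm N}_{K_1/\Q}\Delta(s)$, a nonzero integer of size $H^{O(1)}$. Hence
\begin{equation}\label{few}
|\Spl(N_s)\smallsetminus P_s|=O(\log H).
\end{equation}
It remains to find such an $s$ for which $G_s=G$ and $P_s$ satisfies (2).

Choose $s\in\mathcal B_H$ uniformly at random, and let $\mcP^*$ be the set of $\mfp\in P$ with $x<|\mfp|\leq H^{1/5}$. Let $\mfp,\mfq\in\mcP^*$ be distinct, and put $a=|\mfp||\mfq|\leq H^{2/5}$. Each coset of $a\mathfrak m\Lambda$ has $(1+O(a/H))\,{\rm vol}(HB)/{\rm covol}(a\mathfrak m\Lambda)$ points in $HB$. So $s$ is equidistributed modulo $\mfp\mfq\Lambda$, with relative error $O(H^{-3/5})$.

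Now take any nonempty $\mcP\subseteq\mcP^*$ and any conjugacy classes $\mcC_\mfp$ for $\mfp\in\mcP$. Let $Z$ be the number of $\mfp\in\mcP$ with $s\in A_\mfp(\mcC_\mfp)$. Let $\mu\geq|\mcP|/(2|G|)$ be the sum of the densities of these sets. Expanding the square gives
\[
\mathbb{E}(Z-\mu)^2\leq\mu+O(|\mcP|^2H^{-3/5})\leq\mu+1
\]
for large $H$, uniformly in $\mcP$ and the $\mcC_\mfp$. By Chebyshev's inequality, $\Pr(Z\leq\mu/2)\leq8/\mu$ (trivially so if $\mu<1$). Therefore
\begin{equation}\label{cheb}
\Pr\Big(Z\leq\frac{|\mcP|}{4|G|}\Big)\leq\frac{16|G|}{|\mcP|}.
\end{equation}

\smallskip
\emph{Part C: The range $x\leq y\leq H^{1/5}$.}
Apply (\ref{cheb}), with trivial classes, to each $\mcP_k$ with $2^kx\leq H^{1/5}$. By (\ref{large}), with probability at least $1/2$ we have $|P_s\cap\mcP_k|\geq|\mcP_k|/(4|G|)$ for all these $k$. Suppose this holds, and let $2^kx\leq y<2^{k+1}x$. If $k\geq1$, then $\pi_{P_s}(y)\geq|\mcP_k|/(4|G|)\geq\kappa\pi_K(y)$. If $k=0$, then $\pi_{P_s}(y)\geq\pi_P(x)\geq\kappa\pi_K(y)$.

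\smallskip
\emph{Part D: The Galois group and the subfields of $N_s$.}
We have $|\mcP^*|\gg H^{1/5}/\log H$. Apply (\ref{cheb}) to $\mcP^*$, once for each conjugacy class of $G$. With probability $1-o(1)$ we find that $\Delta(s)\neq0$ and that $G_s$ meets every conjugacy class. Then $G_s=G$ by Jordan's lemma.

We claim that, uniformly for all nontrivial finite Galois extensions $L/N$,
\begin{equation}\label{subfield}
\Pr(G_s=G\text{ and }L\subseteq N_s)=O(H^{-1/5}\log H).
\end{equation}
It suffices to fix a proper normal subgroup $G_0$ of $G$ and to bound the probability that $G_s=G$ and $L=N_s^{G_0}$. For $\mfp\in\mcP^*$, let $\mcC_\mfp$ be a class outside $G_0$ if $\mfP$ splits totally in $L$, and the trivial class otherwise. The event in question forces $Z=0$, so (\ref{cheb}) proves the claim.

\smallskip
\emph{Part E: The range $y\geq H^{1/5}$.}
The extension $N_s/N$ has degree at most $|G|$ and is unramified outside $q\,{\rm N}_{K_1/\Q}\Delta(s)$. By \cite[\S1.3]{Serre}, there is a constant $A\geq1$ such that ${\rm disc}(N_s)\leq H^A$ for large $H$. The same bound holds for all subfields of $N_s$.

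Apply Proposition \ref{LOS} to $N$, with degree bound $|G|$ and $\delta=1/(20A)$. There are $O(H^{1/10})$ exceptional fields of degree at most $|G|$ over $N$ and of discriminant at most $H^A$. By (\ref{subfield}), with probability $1-o(1)$ we have $G_s=G$ and $N_s$ contains none of them. In that case, uniformly for $y\geq H^{1/5}$, the number of primes of $N$ of norm at most $y$ that split totally in $N_s$ is $(1/|G|+o(1))\pi_K(y)$. All but $O(y^{1/2})$ of them are unramified of degree one over $K$. These lie above primes in $\Spl(N_s)$, with $d$ above each. Together with (\ref{few}) this gives
\[
\pi_{P_s}(y)=\Big(\frac1{d|G|}+o(1)\Big)\pi_K(y)\geq\kappa\pi_K(y).
\]

For large $H$, some $s$ thus satisfies the conclusions of Parts C, D and E at once. Put $M=M_s$ and $P'=P_s$. Since $G_s=G$, we have $[NM:N]=n!$. So $M/K_1$ has group $\Sym(n)$ and is linearly disjoint from $N$.
\end{proof}

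\section{Rich sets of primes}

\begin{Theorem}\label{construction}
If $\varepsilon$ tends to zero effectively, then every finite set of primes $\mfS_0$ is contained in a rich and effective set $\mfS$ with $\pi_\mfS(x)\geq\varepsilon(x)\pi_K(x)$ for all large $x$.
\end{Theorem}

\begin{proof}
Replacing $\varepsilon$ by a function that eventually majorizes it, we may assume that $\varepsilon$ is recursive and non-increasing, takes values in $\Q\cap(0,1]$, and tends to zero.

A {\bf stage} is a triple $(N,P,x)$, where $N/K$ is finite Galois, $P$ is a cofinite subset of $\Spl(N)$, $x\geq1$ is an integer, and
\[
\pi_P(y)\geq\varepsilon(y)\pi_K(y)\quad\text{for all }y\in\mathbb{N}.
\]
Such a triple is a finite object, and one can decide whether it is a stage. Indeed, by Proposition \ref{effcheb} we can compute a bound beyond which $\pi_P(y)\geq\pi_K(y)/(2[N:K])\geq\varepsilon(y)\pi_K(y)$. A stage $(N',P',x')$ {\bf extends} $(N,P,x)$ if $N\subseteq N'$, $P'\subseteq P$, $x\leq x'$, and $P'$ contains all $\mfp\in P$ with $|\mfp|\leq x$.

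Increasing $x$ always gives an extension. So does Proposition \ref{step}, if we apply it with some $x'\geq x$ so large that $\varepsilon(x')\leq\kappa$. The required inequality then holds for $y\leq x'$ by (1) and for $y\geq x'$ by (2).

Fix a recursive sequence $(\Pi_i,n_i)_{i\geq1}$ in which each pair of an approximation problem and an integer $n\geq2$ occurs infinitely often. Fix also a recursive tower $L_1\subseteq L_2\subseteq\dots$ of finite Galois extensions of $K$ with union $\tilde K$. Let $N_0=K$, let $P_0$ consist of $\mfS_0$ and all finite primes, and let $x_0$ bound the norms in $\mfS_0$. We want a stage $(N_i,P_i,x_i)$ that extends $(N_{i-1},P_{i-1},x_{i-1})$ and satisfies the following requirements.
\begin{enumerate}
\item[(a)] If $\Pi_i=(K_1,C,\psi)$ has $K_1\subseteq N_{i-1}$ and is locally solvable at $P_{i-1}$, then a proportion of at least $1-1/i$ of the tuples in $\Gal(N_i/K_1)^i$ fix some $P_i$-solution of $\Pi_i$ in $C(N_i)$.
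\item[(b)] $N_i$ contains a $\Sym(n_i)$-extension of $K$ that is linearly disjoint from $N_{i-1}$.
\item[(c)] Every element of $\Gal(L_iN_i/N_i)$ is a Frobenius element of some $\mfp\in P_i$ that is unramified in $L_iN_i$ and satisfies $i<|\mfp|\leq x_i$.
\end{enumerate}

Such a stage exists. For (a), choose an adapted divisor by Lemma \ref{adapted}, of degree $n$ say, and apply Proposition \ref{step} $k$ times in succession with this same divisor. We get $k$ solutions of degree at most $n$, which lie in linearly disjoint Galois extensions of $K_1$. The proportion of tuples that fix none of them is at most $(1-n^{-i})^k$, and this is at most $1/i$ for large $k$. For (b), apply the proposition to the affine line over $K$ with $r=0$. Here every point is integral, so the divisor $n_i\cdot\infty$ is adapted. Both requirements persist under extension. Finally, (c) is achieved by increasing $x$, by Chebotarev's theorem.

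Such a stage can also be found by search. Local solvability at $P_{i-1}$ is expressed by the membership of a computable sentence in $T_{P_{i-1}}$: quantify over the roots of the minimal polynomial of a generator of $K_1/K$. Likewise, being a $P_i$-solution is expressed by membership in $T_{P_i}$. Both are decidable by Lemma \ref{localdec}. So (a)--(c) have finite witnesses that can be checked, and we obtain a recursive sequence of stages.

Let $\mfS=\bigcap_iP_i$. It agrees with $P_i$ on primes of norm at most $x_i$, and $x_i\to\infty$ by (c). Hence $\mfS$ is recursive, contains $\mfS_0$, and satisfies the density bound. Clearly $N_i\subseteq\KS$. The primes in (c) lie in $\mfS$, so their Frobenius elements fix $\KS\cap L_iN_i$. Therefore $\KS\cap L_iN_i=N_i$. It follows that $\KS=\bigcup_iN_i$ and that $\mfS$ is effective.

Each $\tau\in\Gal(\KS)$ restricts to an element of $\Gal(L_iN_i/N_i)$ for every $i$, so (c) gives (R1). Requirement (b) gives (R2). For (R3), let $\Pi$ be locally solvable at $\mfS$, with $K_1\subseteq\KS$. By Lemma \ref{adapted}, only finitely many primes of $K$ lie below a $w$ with $\Omega_w=\emptyset$, and none of them is in $\mfS$. So for large $i$ we have $K_1\subseteq N_{i-1}$, and $\Pi$ is locally solvable at $P_{i-1}$. A $P_i$-solution is an $\mfS$-solution. By (a), for infinitely many $i\geq e$ the $\bs\in\Gal(K_1)^e$ that fix an $\mfS$-solution have measure at least $1-1/i$.
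\end{proof}

\section{Axiomatization}

\begin{Theorem}\label{axiomatization}
If $\mfS$ is rich, then an $\mcL^\Box$-sentence holds in almost all $\KS(\bs)$, $\bs\in\Gal(K)^e$, if and only if it follows from $\Tbox$.
\end{Theorem}

\begin{proof}
One direction is Proposition \ref{standard}. For the other, by Propositions \ref{test} and \ref{standard} it suffices to treat a test sentence $\lambda$ that holds in almost all $\KS(\bs)$. Its truth depends only on the restriction of $\bs$ to a finite extension of $K$, so it holds in every $\KS(\bs)$.

Let $(F,X)\models\Tbox$ and $L=F\cap\tilde K$. By (A4), $L\subseteq\KS$. Every polynomial over $K$ that splits in $\KS$ splits in all local models, so $\KS\subseteq L^+$. By (A1) and Lemma \ref{plus}, $\Gal(\KS/L)$ is generated by $e$ elements. Thus $L=\KS(\bs)$ for some $\bs$. Hence $\lambda$ holds in $L$, and therefore in $F$.
\end{proof}

\section{Decidability}

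\begin{Theorem}\label{decidability}
Let $\mfS$ be rich and effective. For each $e\geq0$ and each $\mcL^\Box$-sentence $\theta$, the set of $\bs\in\Gal(K)^e$ with $\KS(\bs)\models\theta$ is measurable. Its measure is rational and can be computed from $e$ and $\theta$. In particular, $\Talm$ is decidable.
\end{Theorem}

\begin{proof}
By Lemmas \ref{localdec} and \ref{elementary}, the consequences of $\Tbox$ can be enumerated. By Proposition \ref{test}, we eventually find among them an equivalence $\theta\leftrightarrow\lambda$ with a test sentence $\lambda$. By Proposition \ref{standard}, $\theta$ and $\lambda$ hold for the same $\bs$, up to a null set.

Let $N$ be the splitting field of the polynomials in $\lambda$, and compute $N_0=N\cap\KS$. Then $\KS(\bs)\models\lambda$ if and only if the fixed field of $\bs$ in $N_0$ satisfies $\lambda$. So the measure is the proportion of tuples in $\Gal(N_0/K)^e$ whose fixed field satisfies $\lambda$, and this can be computed.
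\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{construction} and \ref{decidability} give $(1)\Rightarrow(3)$ and the final assertion. The implication $(3)\Rightarrow(2)$ is trivial.

Assume (2). A polynomial $f\in K[Z]$ has a root in $\KS$ if and only if $\neg(\exists z)(f(z)=0)$ is not in $\Talm$. So this property is decidable.

Suppose that $\KS/K$ is finite, generated by a root of the irreducible polynomial $f$. Then $\KS\models\theta$ if and only if the sentence $(\exists z)(f(z)=0)\to\theta$ is in $\Talm$. This contradicts the undecidability of number fields \cite{Rob}.

Hence, given $k$, we can find a finite Galois extension $N\subseteq\KS$ of degree at least $2k$ over $K$. Since $\mfS\subseteq\Spl(N)$, Proposition \ref{effcheb} lets us compute $x_k$ with $\pi_\mfS(x)\leq\pi_K(x)/k$ for all $x\geq x_k$. Then $\varepsilon(x)\leq1/k$ for $x\geq\max(x_k,x_*)$, where $x_*$ does not depend on $k$.
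\end{proof}

\begin{proof}[Proof of Corollary \ref{northcott}]
Apply Theorem \ref{main} with $K=\Q$, $e=0$, $\infty\in\mfS$, and $\varepsilon(x)=1/\log\log x$ for $x\geq16$. By partial summation, $\sum_{p\in\mfS}\frac{\log p}{p+1}$ diverges. Bombieri and Zannier \cite[Theorem 2]{BZ} prove that the limit inferior of the Weil height on a Galois extension of $\Q$ in which all $p\in\mfS$ split totally is at least half of this sum. So the decidable field $\Q^\mfS$ has the Northcott property.
\end{proof}

\begin{Remark}
The ring of elements of $\KS(\bs)$ that are integral at all finite primes above $\mfS$ is defined by the $\mcL^\Box$-formula $\Box(O(1)\to O(v))$. So Theorem \ref{decidability} also holds with a predicate for this ring. In contrast, the full ring of integers of the field in Corollary \ref{northcott} is undecidable by \cite[Theorem 2]{VV}.
\end{Remark}

\begin{Remark}
Theorem \ref{main} determines how large a set with decidable theory can be, but it does not describe all such sets. Richness cannot simply be dropped from Theorem \ref{decidability}, even if $\KS/K$ is infinite. To see this, run the construction of Theorem \ref{construction} for $K=\Q$ and $\mfS_0=\{\infty\}$, without requirement (a), adjoining a single quadratic field at each step. The resulting set $\mfS$ is full and effective and satisfies the density bound, and $\Q^\mfS$ is an infinite compositum of real quadratic fields. This field has the Northcott property \cite[Theorem 1]{BZ}, so its ring of integers is undecidable \cite[Theorem 2]{VV}. That ring is definable with parameters in the field \cite{Videla}, and in a Galois extension of $\Q$ parameters can be eliminated by means of their minimal polynomials. Hence $\Q^\mfS$ is undecidable.
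\end{Remark}

\appendix
\section{Chebotarev density theorems}\label{app}

\noindent
We quote the three quantitative forms of Chebotarev's theorem used above. All of them are unconditional. We write ${\rm disc}(M)$ for the absolute value of the discriminant of a number field $M$.

\begin{Proposition}[Lagarias--Odlyzko]\label{effcheb}
From a finite Galois extension $N/K$ one can compute $x_0$ such that $\frac12\pi_K(x)\leq[N:K]\,\pi_{\Spl(N)}(x)\leq2\pi_K(x)$ for all $x\geq x_0$.
\end{Proposition}

\begin{proof}
This follows from \cite[Theorems 1.3 and 1.4]{LO}.
\end{proof}

\begin{Proposition}\label{geomcheb}
Let $N$ be a number field, and let $\mathcal U$ be an open subscheme of $\mathbb{A}^m$ over $\mathcal O_N[1/q]$. Let $\mathcal Y\to\mathcal U$ be a finite \'etale Galois cover with group $G$ such that the fibres of $\mathcal Y$ over $\mathcal O_N[1/q]$ are geometrically integral. Then, for each conjugacy class $\mcC$ of $G$, the number of points of $\mathcal U(\mathbb{F}_\mfP)$ with Frobenius class $\mcC$ is $\big(|\mcC|/|G|+O(|\mfP|^{-1/2})\big)|\mfP|^m$.
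\end{Proposition}

\begin{proof}
See \cite[Lemma 1.2]{Ek}.
\end{proof}

\begin{Proposition}[Lemke Oliver--Smith]\label{LOS}
Let $N$ be a number field, $d\geq2$, and $0<\delta<1$. There are a constant $c>0$ and a set of nontrivial finite Galois extensions of $N$, called exceptional, with the following properties.
\begin{enumerate}
\item The number of exceptional $M$ with $[M:N]\leq d$ and ${\rm disc}(M)\leq Q$ is $O_{N,d,\delta}(Q^{2\delta})$.
\item Let $M/N$ be Galois with $1<[M:N]\leq d$, and suppose that $M$ contains no exceptional field. Then for $y\geq(\log{\rm disc}(M))^{2+d/(2\delta)}$, the number of primes of $N$ of norm at most $y$ that split totally in $M$ differs from $\pi_N(y)/[M:N]$ by at most $\frac{y}{\log y}\exp(-c\sqrt{\log y})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take the $\delta$-bad extensions of \cite[Definition 1.8]{LOS}, and apply \cite[Theorem 1.9 and Proposition 1.10]{LOS}.
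\end{proof}

\end{document}
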